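\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cat}{\operatorname{cat}_0}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\st}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\pf}{\vspace{3mm}\noindent{\sl proof:} }
\newcommand{\epf}{\hfill$\square$}

\begin{document}

\title{A note on the degrees of Gottlieb elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational Gottlieb groups of a simply connected finite complex of dimension $N$ are conjectured to vanish in degrees $\geq 2N$. We prove a weaker, explicit bound for the degree of a Gottlieb element, and more generally of an even Engel element of the homotopy Lie algebra. It depends only on $N$, the total Betti number, and the total rank of the even homotopy groups below the element. No formality or weight hypothesis is needed. The main step is a B\'ezout inequality for the homology of a homotopy fibre, in which the number of odd homotopy generators of the base does not appear.
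\end{abstract}

\vspace{5mm}{\small{\bf Keywords:} Gottlieb groups, rational homotopy theory, holonomy, Hilbert polynomials.}

\vspace{1cm}

All homology has rational coefficients. For a simply connected space $Y$ of finite rational type, $L_Y=\pi_*(\Omega Y)\otimes\Q$ is the homotopy Lie algebra, so that $H_*(\Omega Y)=UL_Y$. Throughout, $X$ is a simply connected CW complex with
$$\dim H_*(X)=h<\infty,\qquad H_{>N}(X)=0,\qquad \cat X=m .$$
Here $\cat$ is the rational Lusternik--Schnirelmann category, and $m\leq N/2$.

A class in $\pi_i(X)$ lies in the \emph{Gottlieb group} $G_i(X)$ if the map $S^i\vee X\to X$ which it defines with the identity extends over $S^i\times X$. F\'elix and Halperin \cite{FH1} proved that $G_*(X)\otimes\Q$ is concentrated in odd degrees and has dimension at most $m$. Their theorem counts the Gottlieb elements without locating them. The conjecture is that
$$G_i(X)\otimes \Q=0,\qquad i\geq 2N ;$$
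see \cite[\S 39]{FHT} and \cite[Conjecture 1.2]{LS2}. For rationally elliptic spaces it follows from the theorem of Friedlander and Halperin \cite{FrH} that all the rational homotopy groups vanish in this range.

\st{Definition.} An element $\alpha\in L_X$ is \emph{Engel} if each element of $L_X$ is killed by some power of $\ad\alpha$.

\vspace{3mm}
Gottlieb elements are central in $L_X$, hence Engel. So are the elements of the radical of $L_X$, since the radical is a finite dimensional ideal \cite{FHJLT}. Further finiteness theorems for Engel elements and for centralizers are proved in \cite{Engel} and \cite{Growth}. These results give no explicit bound for the degrees in terms of numerical invariants of $X$. To state one, put
$$D_q=2^{q+3}(3h+N+1),\qquad q\geq 0.$$

\st{Theorem 1.} Let $\alpha\in (L_X)_{2n}$ be an Engel element, and let $f:X\to Y$ be a map to a simply connected space of finite rational type with $f_*\alpha\neq0$. If $q=\sum_{k\leq n}\dim\pi_{2k}(Y)\otimes\Q$, then
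$$2n<D_q^{\,3^m}.$$

\st{Corollary.}
\begin{enumerate}
\item[(i)] Suppose $q=\dim\pi_{\rm even}(X)\otimes\Q$ is finite. Then $G_i(X)\otimes\Q=0$ for $i>D_q^{\,3^m}$, and the even part of the radical of $L_X$ vanishes in degrees $\geq D_q^{\,3^m}$.
\item[(ii)] For arbitrary $X$, a rational Gottlieb element of degree $i>D_0^{\,3^m}$ is killed by every map to a simply connected space $Y$ of finite rational type with $\pi_{\rm even}(Y)\otimes\Q=0$.
\end{enumerate}

\pf A nonzero rational Gottlieb element has odd degree $i=2n+1$ and gives an Engel element of $(L_X)_{2n}$. Apply Theorem 1, with $f$ the identity for (i). \epf

\vspace{3mm}
The hypothesis in (i) holds for elliptic spaces and for finite wedges of odd spheres, and it passes from base and fibre to the total space of a fibration. In any one degree the rational Gottlieb group of a finite complex can be found by linear algebra in a Quillen model \cite[\S5]{LS1}. So (i) reduces the determination of all of $G_*(X)\otimes\Q$ to a finite computation, once a bound for $q$ is known.

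Theorem 1 falls short of the conjecture in two ways. The bound is much larger than $2N$ and depends on $h$. It is also vacuous if $\alpha$ can only be detected in spaces with many even homotopy generators. On the other hand it uses no grading of the minimal model other than the degree, and it puts no restriction on the odd homotopy groups, whose ranks may grow exponentially.

\vspace{3mm}
The proof is a study of fibrations $F\to X\to Y$. When $H_*(F)$ is finite dimensional these are governed by the product formula of \cite{FH2} for the Gorenstein invariant. We assume instead that $\dim L_Y<\infty$; in particular $Y$ is Gorenstein \cite{Gor}. Then $H_*(F)$ is usually infinite dimensional, but it is a finitely generated right $H_*(\Omega Y)$-module, and we measure it by a codimension and a multiplicity. Write $P_M(t)$ for the Hilbert series of a graded vector space $M$.

\st{Theorem 2.} Let $F$ be the homotopy fibre of a map $X\to Y$, where $Y$ is simply connected and $\dim L_Y<\infty$. Put $q=\dim\pi_{\rm even}(Y)\otimes\Q$. Then $P_{H_*(F)}/P_{H_*(\Omega Y)}$ is a rational function whose expansion at $t=1$ has the form
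$$\frac{P_{H_*(F)}(t)}{P_{H_*(\Omega Y)}(t)}=2^{-q}\,e\,(1-t)^c+O\big((1-t)^{c+1}\big)$$
with integers $c\geq0$ and $e\geq1$. Moreover,
\begin{enumerate}
\item[(i)] $c\leq m$;
\item[(ii)] $e<D_q^{\,3^c}$;
\item[(iii)] if a nonzero element of $L_Y$ of even degree $a$ acts locally nilpotently in $H_*(F)$, then $a\leq e$.
\end{enumerate}

Part (i) is a form of the grade theorem of \cite[\S35]{FHT}. The new point is the B\'ezout inequality (ii). We play the Hilbert series of the cycles and of the boundaries in a spectral sequence against each other, and apply Macaulay's theorem to both. This device is adapted from Dub\'e's degree bound for Gr\"obner bases \cite{Du}, which Aschenbrenner and Leykin \cite{AL} extended to enveloping algebras. Their bounds depend on the number of variables, which we cannot control. We therefore run the recursion by increasing codimension and stop at codimension $c$.

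\st{Example.} For the projection $X=S^3\times Z\to S^3$ we have $q=0$, $c=1$ and $e=h$. Thus $h$ cannot be removed from the bound in Theorem 2(ii).

\vspace{3mm}
The facts we need about monomial ideals are in the Appendix.

\section{The holonomy module}

\emph{In this section and the next, $F\to X\to Y$ is as in Theorem 2, and $U=UL_Y$.}

\vspace{3mm}
Choose a homogeneous basis of $L_Y$ consisting of elements $x_1,\dots,x_p$ of even degrees $a_1,\dots,a_p$ and elements $y_1,\dots,y_q$ of odd degrees $b_1,\dots,b_q$. Let $S=\Q[x_1,\dots,x_p]$ be the commutative polynomial algebra. By the Poincar\'e--Birkhoff--Witt theorem, the filtration of $U$ by word length has associated graded algebra $S\otimes\land(y_1,\dots,y_q)$. In particular $U$ is noetherian, and
\begin{equation}\label{pbw}
P_U=\frac{\prod_l(1+t^{b_l})}{\prod_i(1-t^{a_i})}.
\end{equation}

The Serre spectral sequence of the principal fibration $\Omega Y\to F\to X$ is a spectral sequence of right $U$-modules. Its $E^2$-term is the free module
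$$M=H_*(X)\otimes U,$$
and it has only finitely many nonzero differentials. Let $B\subset Z\subset M$ be the submodules of eventual boundaries and of permanent cycles, graded by total degree. Then $Z/B$ is the associated graded module of a finite filtration of $H_*(F)$. Hence $H_*(F)$ is finitely generated.

\st{Proposition 1.} $\quad P_{M/Z}+t\,P_{M/B}=t\,P_M\quad$ and $\quad P_{H_*(F)}=P_{M/B}-P_{M/Z}$.

\pf Write $E^r=Z^r/B^r$, with $Z^2=M$ and $B^2=0$. The differential $d^r$ induces an isomorphism $Z^r/Z^{r+1}\to B^{r+1}/B^r$ of degree $-1$. Summing over $r$ gives $P_{M/Z}=tP_B=t(P_M-P_{M/B})$. The second formula holds because $E^\infty=Z/B$. \epf

\vspace{3mm}
We now pass to leading monomials. Let $v_1,\dots,v_h$ be a basis of $H_*(X)$, with degrees $d_1,\dots,d_h\in[0,N]$. The ordered monomials
$$v_g\,y^\sigma x^\gamma,\qquad 1\leq g\leq h,\quad \sigma\subset\{1,\dots,q\},\quad\gamma\in\mathbb N^p,$$
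are a basis of $M$. Order them first by word length, then lexicographically by the exponent vector $(\sigma,\gamma)$, and then by $g$.

Modulo shorter words, right multiplication by $x_i$ adds $1$ to $\gamma_i$. Likewise, up to sign, multiplication by $y_l$ adjoins $l$ to $\sigma$ if $l\notin\sigma$, and gives $0$ if $l\in\sigma$. So if $v_gy^\sigma x^\gamma$ is the leading monomial of $z$, then that of $zx_i$ is obtained by increasing $\gamma_i$, and for $l\notin\sigma$ that of $zy_l$ is obtained by adjoining $l$ to $\sigma$.

Let $I_g(\sigma)\subset S$ be the span of those $x^\gamma$ for which $v_gy^\sigma x^\gamma$ is the leading monomial of a homogeneous element of $Z$. Define $J_g(\sigma)$ in the same way from $B$. By the previous paragraph these are monomial ideals, and
\begin{equation}\label{mono}
J_g(\sigma)\subset I_g(\sigma);\qquad I_g(\sigma)\subset I_g(\tau)\ \mbox{ and }\ J_g(\sigma)\subset J_g(\tau)\quad\mbox{if }\sigma\subset\tau .
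\end{equation}

For a monomial ideal $I\subset S$ put $K(I)=P_{S/I}/P_S$. For a function $\varphi$ of $\sigma$, with values in $\Q[t]$, define the weighted average
$${\mathcal E}_t(\varphi)=\sum_\sigma\ \varphi(\sigma)\prod_{l\in\sigma}\frac{t^{b_l}}{1+t^{b_l}}\ \prod_{l\notin\sigma}\frac1{1+t^{b_l}} .$$
The weights add up to $1$, and at $t=1$ each of them is $2^{-q}$. A graded subspace of $M$ has the same Hilbert series as the span of its leading monomials. So, after division by (\ref{pbw}), Proposition 1 becomes
\begin{equation}\label{main}
{\mathcal E}_t\Big(\sum_g t^{d_g}K(I_g)+\sum_g t^{d_g+1}K(J_g)-\sum_g t^{d_g+1}\Big)=0
\end{equation}
and
\begin{equation}\label{fib}
\frac{P_{H_*(F)}}{P_U}={\mathcal E}_t\Big(\sum_g t^{d_g}\big(K(J_g)-K(I_g)\big)\Big).
\end{equation}

\section{Proof of Theorem 2}

Put $s=1-t$. By Lemma A.1, each nonzero difference $K(J_g(\sigma))-K(I_g(\sigma))$ is a polynomial in $s$ whose lowest coefficient is a positive integer. Since $H_*(F)\neq0$, these differences are not all zero. Let $c$ be the least of their orders in $s$, and let $e$ be the sum over $g$ and $\sigma$ of their coefficients of $s^c$. Then (\ref{fib}) gives the expansion asserted in the Theorem.

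\vspace{3mm}\noindent{\sl proof of (i):} The grade theorem \cite[\S35]{FHT} says that the projective grade of $H_*(F)$ over $H_*(\Omega Y)$ is at most the category of the map $X\to Y$. Apply it to the rationalized map. Since $H_*(F)$ is finitely generated and $U$ is noetherian, it gives
$$\Ext^k_U(H_*(F),U)\neq0\qquad\mbox{for some }k\leq m.$$

Filter $H_*(F)$ by word length with respect to a finite set of homogeneous generators. The associated graded module $Q$ is finitely generated over ${\rm gr}\,U$, hence over $S$. Its Hilbert series has a pole of order $p-c$ at $t=1$. So $Q$ has Krull dimension $p-c$, and $\Ext^k_S(Q,S)=0$ for $k<c$. Up to a shift, ${\rm gr}\,U\cong{\rm Hom}_S({\rm gr}\,U,S)$, and therefore $\Ext^k_{{\rm gr}\,U}(Q,{\rm gr}\,U)=0$ for $k<c$. The spectral sequence of a filtered free resolution now shows that $\Ext^k_U(H_*(F),U)=0$ for $k<c$. Hence $c\leq m$. \epf

\vspace{3mm}\noindent{\sl proof of (iii):} The integers $c$ and $e$ do not depend on the basis of $L_Y$, so we may take the given element to be $x_1$. It acts locally nilpotently in $Z/B$, and so each $z\in Z$ satisfies $zx_1^k\in B$ for large $k$. Apply this to elements whose leading monomials give the finitely many generators of the ideals $I_g(\sigma)$. We obtain a single $k$ with $x_1^kI_g(\sigma)\subset J_g(\sigma)$ for all $g$ and $\sigma$. By Lemma A.1, every nonzero contribution to $e$ is at least $a_1=a$. \epf

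\vspace{3mm}
For (ii) we need some notation. Fix an integer $r>\max(p,c)$. Lemma A.2 attaches to each monomial ideal $I$ integers $n_j(I)\geq0$, $0\leq j<r$, and polynomials $\kappa_j(I)$, such that
$$K(I)\equiv\sum_{j<r}s^j\kappa_j(I)\pmod{s^r}.$$
The polynomial $\kappa_j(I)$ is a sum of $n_j(I)$ powers of $t$, and is determined by $n_0(I),\dots,n_j(I)$. Put
$$\nu_j(\sigma)=\sum_g\big(n_j(I_g(\sigma))+n_j(J_g(\sigma))\big),\qquad \mu_j=\max_\sigma\nu_j(\sigma),$$
and
$$\varphi_j(\sigma)=\sum_g t^{d_g}\kappa_j(I_g(\sigma))+\sum_g t^{d_g+1}\kappa_j(J_g(\sigma)),$$
except that for $j=0$ we also subtract $\sum_g t^{d_g+1}$. Then (\ref{main}) reads
\begin{equation}\label{sum}
\sum_{j<r}s^j\,{\mathcal E}_t(\varphi_j)\equiv0\pmod{s^r}.
\end{equation}

Call an index $l\in\{1,\dots,q\}$ \emph{active at level $j$} if, for some $\sigma$, $g$ and $i\leq j$, adjoining $l$ to $\sigma$ changes $n_i(I_g(\sigma))$ or $n_i(J_g(\sigma))$. Let $A_j$ be the set of these indices, with $A_{-1}=\emptyset$. Put
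$$\beta_j=\sum_{l\in A_j}b_l,\qquad C_j=3h+N+1+\mu_1+\dots+\mu_j+\beta_{j-1}.$$
The sequences $A_j$ and $C_j$ are nondecreasing. The definitions and Lemma A.2 give:
\begin{enumerate}
\item[(a)] $\varphi_j(\sigma)$ depends only on $\sigma\cap A_j$;
\item[(b)] $\varphi_j(\sigma)$ is a sum of at most $C_j$ terms $\pm t^u$ with $0\leq u\leq C_j$;
\item[(c)] $0\leq\nu_j(\sigma)\leq C_j$, and the value of $\varphi_j(\sigma)$ at $t=1$ is $\nu_j(\sigma)$, less the constant $h$ when $j=0$.
\end{enumerate}
We write $[s^k]$ for the coefficient of $s^k$.

\st{Proposition 2.} For $0\leq j<r-1$,
\begin{enumerate}
\item[(i)] $\big|[s^k]\,{\mathcal E}_t(\varphi_j)\big|\leq 6\,C_{j+1}^{\,k+1}$ for all $k\geq 0$;
\item[(ii)] $[s^1]\,{\mathcal E}_t(\varphi_j)\geq 2^{-q-1}(\beta_j-\beta_{j-1})-2C_j^2$.
\end{enumerate}

\pf (i) Put $R=C_{j+1}$, so that $R\geq\max(C_j,\beta_j)$, and let $s$ be a complex number with $|s|\leq1/R$. By (b),
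$$|\varphi_j(\sigma)|\leq R(1+1/R)^R<3R .$$
Also $|\arg t|\leq2/R$. Hence for $l\in A_j$,
$$|1+t^{b_l}|\geq(1+|t|^{b_l})\cos(b_l/R).$$
By (a), the average ${\mathcal E}_t(\varphi_j)$ may be formed with the indices in $A_j$ alone. The absolute values of the corresponding weights add up to
$$\prod_{l\in A_j}\frac{1+|t|^{b_l}}{|1+t^{b_l}|}\leq\prod_{l\in A_j}\frac1{\cos(b_l/R)}\leq\frac1{\cos(\beta_j/R)}\leq\frac1{\cos1}<2.$$
So ${\mathcal E}_t(\varphi_j)$ is holomorphic and bounded by $6R$ on the disc $|s|\leq1/R$. Cauchy's inequality gives (i).

\vspace{2mm}
(ii) We have $t^b/(1+t^b)=\frac12-\frac b4s+O(s^2)$. The product rule and (c) therefore give
\begin{equation}\label{first}
[s^1]\,{\mathcal E}_t(\varphi_j)=2^{-q}\sum_\sigma[s^1]\varphi_j(\sigma)+2^{-q-1}\sum_{l=1}^q b_l\,\Delta_l,
\end{equation}
where
$$\Delta_l=\sum_{\sigma\not\ni l}\big(\nu_j(\sigma)-\nu_j(\sigma\cup\{l\})\big).$$
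By (b), the first term of (\ref{first}) is at least $-C_j^2$. By (c), $|\Delta_l|\leq2^{q-1}C_j$. So the indices $l\in A_{j-1}$ together contribute at least $-\beta_{j-1}C_j/4\geq-C_j^2$.

Suppose $l\notin A_{j-1}$. The ideals $I_g(\sigma)\subset I_g(\sigma\cup\{l\})$ have the same $n_0,\dots,n_{j-1}$. By Lemma A.3, $n_j(I_g(\sigma))\geq n_j(I_g(\sigma\cup\{l\}))$, and the same holds for $J_g$. Thus $\Delta_l$ is a sum of nonnegative integers, and one of them is positive if $l\in A_j$. The indices outside $A_{j-1}$ therefore contribute at least $2^{-q-1}(\beta_j-\beta_{j-1})$. \epf

\st{Proposition 3.} $\quad 2^{q+3}C_j\leq D_q^{\,3^j}$ for $0\leq j<r$.

\pf Write $\lambda=2^{q+3}$ and $D=D_q$. For $j=0$ the assertion is an equality. Suppose it holds up to $j$, with $j+1<r$. The coefficient of $s^{j+1}$ in (\ref{sum}) gives
$$2^{-q}\sum_\sigma\nu_{j+1}(\sigma)+[s^1]\,{\mathcal E}_t(\varphi_j)+\sum_{k=1}^j[s^{k+1}]\,{\mathcal E}_t(\varphi_{j-k})=0 .$$
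All the $\nu_{j+1}(\sigma)$ are nonnegative, so Proposition 2 yields
$$2^{-q}\mu_{j+1}+2^{-q-1}(\beta_j-\beta_{j-1})\leq2C_j^2+6\sum_{k=1}^jC_{j-k+1}^{\,k+2}.$$
Since $C_{j+1}-C_j=\mu_{j+1}+\beta_j-\beta_{j-1}$, it follows that
$$C_{j+1}\leq C_j+\frac\lambda4\Big(2C_j^2+6\sum_{k=1}^jC_{j-k+1}^{\,k+2}\Big).$$
Put $T=D^{3^{j+1}}$. We have $D\geq\lambda\geq8$, and $k+2\leq3^k$ for $k\geq1$. So the induction hypothesis gives
$$\lambda C_j\leq T/64,\qquad C_j^2\leq\lambda^{-2}T,\qquad C_{j-k+1}^{\,k+2}\leq\lambda^{-k-2}T .$$
Therefore
$$\lambda C_{j+1}\leq T\Big(\frac1{64}+\frac14\Big(2+\frac67\Big)\Big)<T .$$
\epf

\vspace{3mm}\noindent{\sl proof of Theorem 2(ii):} Every difference $K(J_g(\sigma))-K(I_g(\sigma))$ is divisible by $s^c$. By Lemma A.3 its coefficient of $s^c$ is $n_c(J_g(\sigma))-n_c(I_g(\sigma))$. Summing over $g$ and $\sigma$, and using (c) and Proposition 3, we get
$$e\leq\sum_\sigma\nu_c(\sigma)\leq2^qC_c<D_q^{\,3^c}.$$
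\epf

\section{Engel elements}

\emph{In this section all spaces are replaced by their rationalizations.}

\vspace{3mm}
Let $\alpha\in(L_X)_{2n}$ be an Engel element. Let $X\to Y_1$ be the Postnikov section retaining the homotopy groups of degrees $\leq2n+1$, and let $F_1$ be its homotopy fibre. We regard $\alpha$ also as an element of $L_{Y_1}$. It is central there, since $L_{Y_1}$ vanishes above degree $2n$. Put $U_1=UL_{Y_1}$.

\st{Proposition 4.} Some power of $\alpha$ annihilates $H_*(F_1)$.

\pf Write the minimal Sullivan model of $X$ as $(\land W\otimes\land V,d)$, with $W$ concentrated in degrees $\leq2n+1$ and $V$ in degrees $>2n+1$. The quotient $(\land V,\overline d)$ is the minimal model of $F_1$.

We use the description of holonomy in \cite[\S31]{FHT}. Take the component $V\to W\otimes\land V$ of $d$, and evaluate the factor $W$ on $\alpha$. This defines a derivation $\theta$ of $\land V$ which commutes with $\overline d$. Up to sign, the transpose of $H(\theta)$ is the action of $\alpha$ in $H_*(F_1)$. By minimality $\theta$ preserves each ideal $\land^{\geq k}V$. The transpose of its linear part $V\to V$ is, up to sign and suspension, the restriction of $\ad\alpha$ to $(L_X)_{>2n}$. This restriction is locally nilpotent.

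The graded dual of $\land V/\land^{>m}V$ has a finite filtration with quotients $(\land^kV)^*\subset(V^*)^{\otimes k}$, $k\leq m$. On these quotients the transpose of $\theta$ acts through its linear part by the Leibniz rule. It is therefore locally nilpotent on each quotient, and hence on the whole dual.

The map $F_1\to X$ is injective on homotopy groups, so the mapping theorem \cite{FH1} gives $\cat F_1\leq m$. Consequently $H(\land V)\to H(\land V/\land^{>m}V)$ is injective. Its transpose is a surjection onto $H_*(F_1)$, compatible with $\theta$. So $\alpha$ acts locally nilpotently in $H_*(F_1)$. Finally, $\alpha$ is central in $U_1$, and $H_*(F_1)$ is finitely generated by Section 1. Hence a single power of $\alpha$ suffices. \epf

\vspace{3mm}\noindent{\sl proof of Theorem 1:} Replace $Y$ by its Postnikov section in degrees $\leq2n+1$. Then $\dim L_Y<\infty$, the even homotopy of $Y$ has total rank $q$, and $x=f_*\alpha$ is a nonzero central element of $L_Y$. Moreover $f$ factors up to homotopy through $Y_1$. The homotopy fibre $F$ of $f$ is then the homotopy orbit space $F_1\times_{\Omega Y_1}\Omega Y$. With $U=UL_Y$, the bar construction gives a convergent first quadrant spectral sequence of right $U$-modules
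$$E^2_{i,*}=\Tor_i^{U_1}(H_*(F_1),U)\ \Longrightarrow\ H_*(F).$$

Since $x$ is central in $U$, right multiplication by $x$ on $U$ coincides with the left action of $\alpha$. Since $\alpha$ is central in $U_1$, its action on $\Tor$ may be computed in the first variable. So by Proposition 4 some power $x^k$ annihilates $E^2$, and hence $E^\infty$. Thus $x^k$ lowers the filtration of $H_*(F)$, and a class of filtration $i$ is killed by $x^{k(i+1)}$.

This shows that $x$ acts locally nilpotently in $H_*(F)$. Theorem 2 now gives
$$2n\leq e<D_q^{\,3^c}\leq D_q^{\,3^m}.$$
\epf

\section{Appendix: Monomial ideals}

Let $S=\Q[x_1,\dots,x_p]$, with $\deg x_i=a_i\geq1$. As above, $K(I)=P_{S/I}/P_S$ and $s=1-t$. The zero ideal and the unit ideal count as monomial ideals.

\st{Lemma A.1.} {\sl If $J\subsetneq I$ are monomial ideals, then $K(J)-K(I)$ is a nonzero polynomial in $s$ whose lowest coefficient is a positive integer. If $x_1^kI\subset J$ for some $k$, this coefficient is at least $a_1$.}

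\pf The multigraded module $I/J$ has a finite filtration whose quotients are shifts of modules $S/\mathfrak p$, each $\mathfrak p$ being generated by a set of variables. So $K(J)-K(I)=P_{I/J}/P_S$ is a nonempty sum of terms $t^u\prod_{x_i\in\mathfrak p}(1-t^{a_i})$ with $u\geq0$. The lowest coefficient of such a term, as a polynomial in $s$, is $\prod_{x_i\in\mathfrak p}a_i$. If $x_1^kI\subset J$, then every $\mathfrak p$ contains $x_1$. \epf

\vspace{3mm}
We use Macaulay's theorem on Hilbert polynomials in Gotzmann's form \cite[\S4.3]{BH}. If $A$ is a quotient of a polynomial algebra on $r$ variables of degree $1$ by a nonzero homogeneous ideal, then there are integers $w\geq0$ and $r-2\geq c_0\geq\dots\geq c_{w-1}\geq0$ such that
\begin{equation}\label{mac}
\dim A_k=\sum_{u=0}^{w-1}\binom{k-u+c_u}{c_u}\qquad\mbox{for all large }k.
\end{equation}

\st{Lemma A.2.} {\sl Let $r>p$ and let $I\subset S$ be a monomial ideal. There are integers $n_j=n_j(I)\geq0$, $0\leq j<r$, such that
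$$K(I)\equiv\sum_{j<r}s^j\kappa_j(I)\pmod{s^r},\qquad \kappa_j(I)=\sum_{n_0+\dots+n_{j-1}\,\leq\, u\,<\,n_0+\dots+n_j}t^u .$$
If $I=0$, then $n_0=1$ and the other $n_j$ vanish. If $I\neq0$, then $n_0=0$.}

\pf The case $I=0$ is clear. Otherwise embed $S$ in $S'=\Q[z_1,\dots,z_r]$, $\deg z_i=1$, by $x_i\mapsto z_i^{a_i}$. As $S'$ is a free graded $S$-module, the algebra $A=S'/IS'$ has $P_A=K(I)/s^r$. By (\ref{mac}), $P_A$ differs from $\sum_u t^u/s^{c_u+1}$ by a polynomial. Hence
$$K(I)\equiv\sum_{u=0}^{w-1}t^us^{r-1-c_u}\pmod{s^r}.$$
The exponents $r-1-c_u$ are positive and nondecreasing in $u$. Let $n_j$ be the number of them equal to $j$. \epf

\st{Lemma A.3.} {\sl Let $I,J$ be monomial ideals and let $j<r$. Then $s^j$ divides $K(J)-K(I)$ if and only if $n_i(J)=n_i(I)$ for all $i<j$. In that case the coefficient of $s^j$ in $K(J)-K(I)$ is $n_j(J)-n_j(I)$, and it is nonnegative if $J\subset I$.}

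\pf By Lemma A.2, the coefficient of $s^i$ in $K(I)$ is $n_i(I)$ plus a function of $n_0(I),\dots,n_{i-1}(I)$. Induction on $i$ gives the equivalence and the formula for the coefficient. The sign is given by Lemma A.1. \epf

\end{document}
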